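\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\D{\mathbb{D}}
\def\E{\mathrm{E}}
\def\P{\mathrm{P}}
\def\F{\mathcal{F}}
\def\Var{\mathrm{Var}}
\newcommand{\e}{\varepsilon}
\newcommand{\ex}[1]{\E\left[#1\right]}
\newcommand{\qv}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Densities of Spatial Averages via Conditional Variances]
{Densities of Spatial Averages of the Stochastic Heat Equation via Conditional Variances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of two theorems of Kuzgun and Nualart on the uniform distance between the density of a normalized spatial average of the stochastic heat equation and the standard normal density. The proof applies It\^o's formula to a Gaussian kernel whose mean and variance are the conditional mean and variance of the average. It uses neither Stein's method nor second Malliavin derivatives. For the initial condition $u_0=1$ we obtain the rate $R^{-1/2}$ with a coefficient $\sigma$ that is only Lipschitz. For the parabolic Anderson model with $u_0=\delta_0$ the same argument gives the improved rate $(\log R/R)^{1/2}$.
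\end{abstract}

\maketitle

\section{Introduction}

Let $\dot W$ be a space-time white noise, and let $u$ be the mild solution of the one-dimensional stochastic heat equation
\begin{equation}\label{SHE}
\frac{\partial u}{\partial t}=\frac12\frac{\partial^2u}{\partial x^2}+\sigma(u)\dot W,\qquad t>0,\ x\in\R,
\end{equation}
started from $u_0$; see Walsh \cite{Wa} and Chen and Dalang \cite{ChDa}. We write $p_t(x)=(2\pi t)^{-1/2}e^{-x^2/2t}$ for the heat kernel and $\phi=p_1$ for the standard normal density. Two situations will be studied.

\medskip
\noindent{\bf Case 1:} $u_0\equiv1$, and $\sigma$ is Lipschitz with $\sigma(1)\ne0$.

\medskip
\noindent{\bf Case 2:} $u_0=\delta_0$ and $\sigma(x)=x$. Here we put $U(t,x):=u(t,x)/p_t(x)$.

\medskip
The field $u(t,\cdot)$ in Case 1 and the field $U(t,\cdot)$ in Case 2 are stationary with mean one (for the latter, see \cite[Proposition 1.4]{AmCoQu}). Their normalized averages over $[-R,R]$ are
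\[
F_{R,t}:=\frac1{\sigma_{R,t}}\int_{-R}^R\big(u(t,x)-1\big)dx
\qquad\text{and}\qquad
G_{R,t}:=\frac1{\Sigma_{R,t}}\int_{-R}^R\big(U(t,x)-1\big)dx,
\]
where $\sigma_{R,t}$ and $\Sigma_{R,t}$ are the standard deviations of the two integrals.

Huang, Nualart and Viitasaari \cite{HuNuVi} showed that $F_{R,t}$ is within $C_tR^{-1/2}$ of the normal law in total variation. Chen, Khoshnevisan, Nualart and Pu \cite{ChKhNuPu2} obtained the bound $C_t(\log R/R)^{1/2}$ for $G_{R,t}$. Kuzgun and Nualart \cite{KuNu} then turned to the uniform distance between densities. Their Theorem 1.1 gives the rate $R^{-1/2}$ in Case 1, provided that $\sigma$ is of class $C^2$, that $\sigma''$ grows at most polynomially, and that $\E[|\sigma(u(t,0))|^{-q}]<\infty$ for some $q>10$. Their Theorem 1.2 gives the rate $(\log R)^\gamma R^{-1/2}$ in Case 2, for any $\gamma>19/2$ and large $R$. Both proofs rest on a Malliavin--Stein inequality for densities in the spirit of Hu, Lu and Nualart \cite{HuLuNu}, which calls for estimates on the second Malliavin derivative of $u$. Related equations have since been treated in \cite{SuHu,ZhZhLi}.

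Our aim is to give a simpler proof of these two theorems. It yields them in the following stronger form.

\begin{theorem}\label{thm1}
In Case 1, fix $t>0$ and suppose that $\ex{|\sigma(u(t,0))|^{-q}}<\infty$ for some $q>9$. Then, for every $R>0$, the variable $F_{R,t}$ has a continuous density $f_{F_{R,t}}$, and
\[
\sup_{x\in\R}|f_{F_{R,t}}(x)-\phi(x)|\le C_t\min\Big(1,\frac1{\sqrt R}\Big).
\]
\end{theorem}

According to a recent preprint of Li and Milesis \cite[Lemma 4.3]{LiMi}, the negative moment condition is always satisfied in Case 1. We do not rely on that result.

\begin{theorem}\label{thm2}
In Case 2, fix $t>0$. Then, for every $R>0$, the variable $G_{R,t}$ has a continuous density $f_{G_{R,t}}$, and
\[
\sup_{x\in\R}|f_{G_{R,t}}(x)-\phi(x)|\le C_t\sqrt{\frac{\log(1+R)}{R}}.
\]
\end{theorem}

Thus in both cases the densities converge at the rate known for the total variation distance.

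The paper is arranged as follows. Section \ref{sec2} lists the standard facts that we use and sets up a notation common to the two cases. Section \ref{sec3} contains a density estimate for the terminal value of a martingale, Theorem \ref{general}. Theorems \ref{thm1} and \ref{thm2} are deduced from it in Sections \ref{sec4} and \ref{sec5}. An elementary lemma on the heat kernel is left to the Appendix.

Let us describe the idea. Let $F$ be the normalized average, and let $M_s$ and $V_s$ be its conditional mean and variance given the noise up to time $s$. The functions
\[
f_s(x)=\ex{p_{V_s}(x-M_s)},\qquad 0\le s<t,
\]
interpolate between $\phi$ and the law of $F$. By the heat equation, the leading terms in It\^o's formula for $p_{V_s}(x-M_s)$ cancel. The remaining terms are small because the quadratic variation of $M$ is almost deterministic. Bounding the derivatives of the kernel by their suprema would produce a logarithmic divergence at $s=t$. We retain instead a small power of the kernel itself. This removes the divergence, and leads to an inequality $m\le1+C\e m^\theta$, with $\theta<1$, for $m=\sup_{s,x}f_s(x)$. The existence of the density and the rate follow together. No Malliavin density formula, Stein equation, second derivative, sign property of $Du$ or variance asymptotics is needed.

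Several ingredients have precedents. The identity \eqref{ito} below is the analogue for the heat kernel of the decomposition formula of Al\`os \cite{Al} for option prices. Closing an estimate on the quantity to be bounded is familiar from Berry--Esseen theorems for martingales, as in Bolthausen \cite{Bo}. Fournier and Printems \cite{FoPr} used conditionally Gaussian approximations to obtain densities without Malliavin calculus. The Clark--Ocone formula was applied to $\sigma^2(u)$ in \cite{HuNuVi}. Finally, our negative moment estimates use Jensen's inequality and a short terminal time interval, as do those of \cite{KuNu}.

From now on $t>0$ is fixed. Outside Section \ref{sec3}, the letter $C$ stands for a finite constant that may depend on $t$, $\sigma$, $q$ and the order of the moments involved, but never on $R$ or on the other space and time variables.

\section{Preliminaries}\label{sec2}

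Let $(\F_s)_{s\ge0}$ be the completed filtration of the white noise $W$. The $\sigma$-field $\F_0$ is trivial, and all martingales of this filtration have continuous versions. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$.

For $0<s<r\le t$ and $y,z\in\R$, define
\[
\begin{array}{lll}
X(s,y):=\sigma(u(s,y)),\quad & k_{r,s}(z,y):=p_{r-s}(z-y) &\text{in Case 1,}\\[6pt]
X(s,y):=U(s,y), & k_{r,s}(z,y):=\dfrac{p_{r-s}(z-y)p_s(y)}{p_r(z)}=p_{\frac{s(r-s)}r}\big(y-\tfrac srz\big)\quad &\text{in Case 2.}
\end{array}
\]
The mild form of \eqref{SHE} says that $u(r,z)$ in Case 1, and $U(r,z)$ in Case 2, is equal to
\begin{equation}\label{mild}
1+\int_{(0,r)\times\R}k_{r,s}(z,y)X(s,y)\,W(ds,dy).
\end{equation}
In both cases, for every $p\ge2$ (see \cite{Wa} and \cite[Theorem 2.4]{ChDa}),
\begin{equation}\label{mom}
\sup_{0<s\le t,\ y\in\R}\|X(s,y)\|_p<\infty.
\end{equation}
In Case 1 we also have the usual H\"older estimate in time (see \cite{Kh,Wa}), which passes from $u$ to $X$ because $\sigma$ is Lipschitz:
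\begin{equation}\label{holder}
\|X(t,y)-X(r,y)\|_p\le C(t-r)^{1/4},\qquad 0<r\le t,\ y\in\R.
\end{equation}
In Case 2, the solution is strictly positive and (see \cite[Theorem 1]{Mo} or \cite[Theorem 1.4]{ChKi})
\begin{equation}\label{negU}
\ex{U(t,0)^{-p}}<\infty\qquad\text{for every }p>0.
\end{equation}

\subsection{Malliavin calculus}
We refer to \cite{Nu} for the derivative $D$ and the spaces $\D^{1,p}$. Only two facts are required. The first is the Clark--Ocone formula \cite[Proposition 6.3]{ChKhNuPu1}: for $A\in\D^{1,2}$,
\begin{equation}\label{CO}
A=\E[A]+\int_{\R_+\times\R}\ex{D_{s,y}A\mid\F_s}W(ds,dy).
\end{equation}
The second is the bound on the first derivative that underlies the central limit theorems quoted above. For $0<r\le t$, $z\in\R$ and $p\ge2$, we have $X(r,z)\in\D^{1,p}$ and, for almost all $(s,y)$,
\begin{equation}\label{DX}
\|D_{s,y}X(r,z)\|_p\le C\,k_{r,s}(z,y)\mathbf 1_{\{s<r\}}.
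\end{equation}
In Case 1 this is \cite[Theorem 6.4]{ChKhNuPu1} (see also \cite{HuNuVi}), combined with the chain rule for Lipschitz functions \cite[Proposition 1.2.4]{Nu}. In Case 2 it is \cite[Lemma 2.1]{ChKhNuPu2}.

\subsection{Notation}
For $R>0$ and $0<s<t$, set
\[
\psi_s(y):=\int_{-R}^Rk_{t,s}(x,y)\,dx,\qquad
a(s):=\int_\R\psi_s^2(y)\,dy,\qquad
b(s):=\sup_{y\in\R}\psi_s(y).
\]
In both cases the semigroup property of the heat kernel gives
\begin{equation}\label{CK}
\int_\R\psi_r(z)k_{r,s}(z,y)\,dz=\psi_s(y),\qquad 0<s<r<t.
\end{equation}
For $0\le s\le t$, let
\[
w(s):=\int_s^ta(r)\,dr,\qquad
A_s:=\int_s^t\int_\R\psi_r^2(z)X^2(r,z)\,dz\,dr .
\]
Lemma \ref{kernel} shows that $w(0)<\infty$. By \eqref{mild} and the stochastic Fubini theorem, the normalized average ($F_{R,t}$ or $G_{R,t}$) is the terminal value $M_t$ of the martingale
\begin{equation}\label{M}
M_s:=\frac1\varsigma\int_{(0,s)\times\R}\psi_r(z)X(r,z)\,W(dr,dz),\qquad\text{where }\varsigma^2:=\E[A_0].
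\end{equation}
That $\varsigma>0$ will follow from \eqref{var}.

\section{Existence and estimates of densities}\label{sec3}

In this section $(M_s)_{0\le s\le t}$ is any martingale of the filtration $(\F_s)$ with $M_0=0$ and $\E[M_t^2]=1$. Put
\[
N_s:=\ex{\qv M_t\mid\F_s},\qquad V_s:=N_s-\qv M_s=\Var(M_t\mid\F_s).
\]
Then $V$ is a continuous nonnegative supermartingale with $V_0=1$ and $V_t=0$. We compare it with a deterministic function $v(s)=\int_s^t\lambda(r)dr$, where $\lambda>0$ and $v(0)=1$. Notice that
\begin{equation}\label{clock}
\int_r^tv^{\alpha-1}(s)\lambda(s)\,ds=\frac{v^\alpha(r)}\alpha\qquad\text{for all }\alpha>0.
\end{equation}

\begin{theorem}\label{general}
Let $\beta>3/2$ and $p:=8\beta/(2\beta-3)$. Suppose that there are constants $K$ and $\e$ such that:
\begin{itemize}
\item[(i)] $\|v(s)/V_s\|_\beta\le K$ for all $s\in[0,t)$;
\item[(ii)] $d\qv N_s=\eta_s^2\,v^2(s)\lambda(s)\,ds$, where $\|\eta_s\|_p\le\e$ for almost all $s$.
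\end{itemize}
Then $M_t$ has a continuous density $f$, and
\[
\sup_{x\in\R}|f(x)-\phi(x)|\le C\e(1+\e),
\]
where $C$ depends only on $\beta$ and $K$.
\end{theorem}

\begin{proof}
Set $\theta:=1/p$ and $\gamma:=(3+\theta)/2$. Then $\theta<1/4$ and
\begin{equation}\label{exponents}
\frac3{2\beta}+2\theta+\frac2p=1.
\end{equation}
By (ii), the martingale $N$ is square integrable. A nonnegative supermartingale stays at zero once it gets there, so (i) implies that almost surely $V>0$ on $[0,t)$. Hence the stopping times $T_n:=\inf\{s:V_s\le1/n\}$ eventually exceed any given $s<t$. Optional sampling gives $V_{s\wedge T_n}\ge\E[V_s\mid\F_{s\wedge T_n}]$, and therefore, by Jensen's inequality and (i),
\begin{equation}\label{stop}
\ex{V_{s\wedge T_n}^{-3/2}}\le\ex{V_s^{-3/2}}\le K^{3/2}v^{-3/2}(s),\qquad s<t.
\end{equation}
The stochastic integrals below have bounded integrands up to time $T_n$, so they are centered when stopped at $T_n$.

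\medskip
\noindent{\it Step 1: It\^o's formula for $V^{-3/2}$.}
Since $dV=dN-d\qv M$, we have
\[
d\big(V^{-3/2}\big)=-\tfrac32V^{-5/2}dN+\tfrac32V^{-5/2}d\qv M+\tfrac{15}8V^{-7/2}d\qv N.
\]
Both finite variation terms are nonnegative. By \eqref{stop} and monotone convergence, the increasing process
\[
\Lambda_s:=\int_0^s\Big(V^{-5/2}d\qv M+V^{-7/2}d\qv N\Big)
\]
satisfies $\E[\Lambda_s]\le K^{3/2}v^{-3/2}(s)$. Fubini's theorem and \eqref{clock} then give
\begin{equation}\label{Lambda}
\ex{\int_0^tv^\gamma\,d\Lambda}=\gamma\int_0^t\E[\Lambda_s]\,v^{\gamma-1}(s)\lambda(s)\,ds
\le C\int_0^tv^{\frac\theta2-1}(s)\lambda(s)\,ds\le C.
\end{equation}

\medskip
\noindent{\it Step 2: It\^o's formula for the Gaussian kernel.}
For $x\in\R$ and $0\le s<t$, define
\[
H_s:=p_{V_s}(x-M_s),\qquad f_s(x):=\E[H_s],\qquad m_s:=\max\Big(1,\sup_{r\le s}\sup_{y\in\R}f_r(y)\Big).
\]
We have $f_0=\phi$. Since $H_s\le V_s^{-1/2}$, hypothesis (i) shows that $f_s$ is continuous and that $m_s<\infty$.

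Denote by $p_\nu^{(j)}$ the $j$th spatial derivative of $p_\nu$. Because $\partial_\nu p_\nu=\frac12p^{(2)}_\nu$, the two terms in $d\qv M$ in It\^o's formula cancel, and we are left with
\begin{equation}\label{ito}
dH=-p_V^{(1)}dM+\tfrac12p_V^{(2)}dN-\tfrac12p_V^{(3)}d\qv{M,N}+\tfrac18p_V^{(4)}d\qv N,
\end{equation}
all kernels being evaluated at $x-M$. As $p^{(j)}_1$ is a polynomial times $p_1$, and $\theta<1$, scaling gives
\[
|p^{(j)}_\nu(z)|\le C\nu^{-\frac{j+1}2+\frac\theta2}\,p_\nu(z)^\theta,\qquad j=3,4.
\]
Let $0\le r\le s<t$. Integrate \eqref{ito} from $r\wedge T_n$ to $s\wedge T_n$, take expectations, and let $n\to\infty$. The passage to the limit is allowed because $H_{r\wedge T_n}$ and $H_{s\wedge T_n}$ are bounded in $L^3(\Omega)$ by \eqref{stop}. Using the Kunita--Watanabe and Cauchy--Schwarz inequalities, we obtain
\begin{align}
|f_s(x)-f_r(x)|&\le C\,\ex{\int_r^sV^{\frac\theta2}H^\theta\Big(V^{-2}\,|d\qv{M,N}|+V^{-5/2}\,d\qv N\Big)}\nonumber\\
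&\le C\left(\ex{\int_r^sv^\gamma\,d\Lambda}\right)^{1/2}
\left(\ex{\int_r^sv^{-\gamma}\,V^{\theta-\frac32}H^{2\theta}\,d\qv N}\right)^{1/2}.\label{CS}
\end{align}
Here we have written $V^{-2}=V^{-5/4}V^{-3/4}$ and $V^{-5/2}=V^{-7/4}V^{-3/4}$. The first factor in \eqref{CS} is bounded by \eqref{Lambda}. For the second, H\"older's inequality with the exponents in \eqref{exponents} gives, for almost all $\tau\le s$,
\[
\ex{V_\tau^{\theta-\frac32}H_\tau^{2\theta}\eta_\tau^2}
\le\|V_\tau^{-1}\|_\beta^{\frac32-\theta}\,f_\tau(x)^{2\theta}\,\|\eta_\tau\|_p^2
\le C\e^2m_s^{2\theta}\,v^{\theta-\frac32}(\tau).
\]
By (ii), the last expectation in \eqref{CS} is thus at most $C\e^2m_s^{2\theta}\int_r^tv^{\frac\theta2-1}(\tau)\lambda(\tau)\,d\tau$. In view of \eqref{clock}, we have proved that
\begin{equation}\label{key}
\sup_{x\in\R}|f_s(x)-f_r(x)|\le C\e\,m_s^\theta\,v^{\theta/4}(r),\qquad0\le r\le s<t.
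\end{equation}

\medskip
\noindent{\it Step 3: Conclusion.}
Taking $r=0$ in \eqref{key}, and recalling that $m_s$ is nondecreasing, we get $m_s\le1+C\e m_s^\theta$. Since $1\le m_s<\infty$ and $\theta<1/2$, it follows that
\[
m_s^\theta\le m_s^{1-\theta}\le1+C\e\qquad\text{for all }s<t.
\]
Now \eqref{key} shows that, as $s\uparrow t$, the functions $f_s$ converge uniformly to a continuous function $f$ with $\sup_x|f(x)-\phi(x)|\le C\e(1+\e)$. Finally, $f_s$ is the density of $M_s+\sqrt{V_s}\,Z$, where $Z$ is an independent standard normal variable, and $M_s+\sqrt{V_s}\,Z\to M_t$ in $L^2$. Hence $\E[g(M_t)]=\int_\R g(x)f(x)dx$ for every continuous $g$ with compact support, so $f$ is the density of $M_t$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec4}

We apply Theorem \ref{general} to the martingale \eqref{M}, with $v=w/w(0)$. Hypothesis (ii) is checked first, for the two cases at once. We then turn to the negative moments required by (i).

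\subsection{Moment estimates of the quadratic variation}

\begin{proposition}\label{reduction}
In Case 1 or Case 2, suppose that for some $\beta>3/2$,
\begin{equation}\label{neg}
\sup_{R>0}\ \sup_{0\le s<t}\|w(s)/A_s\|_\beta<\infty.
\end{equation}
Then, for every $R>0$, the normalized average has a continuous density $f$, and
\[
\sup_{x\in\R}|f(x)-\phi(x)|\le C\,\frac{\sqrt{w(0)}}R.
\]
\end{proposition}

\begin{proof}
From \eqref{mom}, and from \eqref{neg} together with $\E[A_0]\,\E[A_0^{-1}]\ge1$, we get
\begin{equation}\label{var}
C^{-1}w(0)\le\varsigma^2\le Cw(0).
\end{equation}
For the martingale \eqref{M}, we have $V_s=\varsigma^{-2}\E[A_s\mid\F_s]$ and $N_s=\varsigma^{-2}\E[A_0\mid\F_s]$. Take $\lambda=a/w(0)$, so that $v=w/w(0)$. By the conditional Jensen inequality,
\[
\|v(s)/V_s\|_\beta\le\frac{\varsigma^2}{w(0)}\,\|w(s)/A_s\|_\beta\le C,
\]
which is (i).

We now verify (ii). Since $\int_0^r\int_\R k^2_{r,s}(z,y)\,dy\,ds\le C\sqrt r$, the estimates \eqref{mom} and \eqref{DX} show that the variables $X^2(r,z)$ are bounded in $\D^{1,2}$. Hence $A_0\in\D^{1,2}$, and it can be differentiated under the integral sign. For any $p\ge2$ and almost all $(s,y)\in(0,t)\times\R$, we obtain
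\begin{align*}
\|D_{s,y}A_0\|_p&\le2\int_s^t\int_\R\psi_r^2(z)\,\|X(r,z)\|_{2p}\,\|D_{s,y}X(r,z)\|_{2p}\,dz\,dr\\
&\le C\int_s^tb(r)\int_\R\psi_r(z)k_{r,s}(z,y)\,dz\,dr
=C\psi_s(y)\int_s^tb(r)\,dr\le C\psi_s(y)\frac{w(s)}R,
\end{align*}
where the last two steps use \eqref{CK} and Lemma \ref{kernel}(a). By \eqref{CO},
\[
\frac{d\qv N_s}{ds}=\frac1{\varsigma^4}\int_\R\big(\ex{D_{s,y}A_0\mid\F_s}\big)^2dy.
\]
Minkowski's inequality and \eqref{var} therefore give
\[
\left\|\frac{d\qv N_s}{ds}\right\|_{p/2}\le C\,\frac{a(s)w^2(s)}{\varsigma^4R^2}\le C\,\frac{w(0)}{R^2}\,v^2(s)\lambda(s).
\]
Thus (ii) holds with $\e=C\sqrt{w(0)}/R$. This quantity is bounded uniformly in $R$ by Lemma \ref{kernel}(b), and the result follows from Theorem \ref{general}.
\end{proof}

\subsection{Negative moments}

\begin{proposition}\label{neg1}
Under the assumptions of Theorem \ref{thm1}, condition \eqref{neg} holds for some $\beta>3/2$.
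\end{proposition}

\begin{proof}
Fix $R>0$ and $s\in[0,t)$. For $0<h\le1$, let $\mu_h$ be the probability measure on the strip $(t-h(t-s),t)\times\R$ that is proportional to $\psi_r^2(z)\,dr\,dz$, and let $|\cdot|_h$ be the norm of $L^2(\mu_h)$. In Case 1, \eqref{CK} reads $\psi_r=p_{r'-r}*\psi_{r'}$ for $r<r'$, so the function $a$ is nondecreasing. The integral of $\psi^2$ over the strip is therefore at least $hw(s)$, and
\[
\frac{A_s}{w(s)}\ge h\,|X|_h^2.
\]
Put $\bar X(r,z):=X(t,z)$. Jensen's inequality for $\mu_h$, combined with stationarity and with \eqref{holder} respectively, yields
\[
\ex{|\bar X|_h^{-q}}\le\ex{|\sigma(u(t,0))|^{-q}}<\infty
\qquad\text{and}\qquad
\ex{|X-\bar X|_h^n}\le C_nh^{n/4},\quad n\ge2.
\]
By the triangle inequality and Markov's inequality, for $0<\rho\le1$,
\[
\P\Big(\frac{A_s}{w(s)}<h\rho^2\Big)\le\P\big(|\bar X|_h<2\rho\big)+\P\big(|X-\bar X|_h>\rho\big)
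\le C\rho^q+C_n\big(h^{1/4}/\rho\big)^n.
\]
Since $q>9$, we can pick $\kappa$ with $6<\kappa<2q/3$. Take $h=\rho^{\kappa-2}$, so that $h^{1/4}/\rho=\rho^{(\kappa-6)/4}$, and take $n\ge4q/(\kappa-6)$. Then
\[
\P\big(A_s/w(s)<\rho^\kappa\big)\le C\rho^q,\qquad0<\rho\le1,
\]
uniformly in $R$ and $s$. This gives \eqref{neg} for every $\beta<q/\kappa$, and $q/\kappa>3/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Propositions \ref{reduction} and \ref{neg1} give a continuous density and the bound $C\sqrt{w(0)}/R$. By Lemma \ref{kernel}(b), this is at most $C\min(1,R^{-1/2})$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec5}

Only \eqref{neg} remains to be checked. We use the fact that weakening the noise amounts to taking a conditional expectation. This is the mechanism behind the monotonicity in the temperature for directed polymers; compare \cite{CoYo}.

\begin{proposition}\label{neg2}
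In Case 2, condition \eqref{neg} holds with $\beta=2$.
\end{proposition}

\begin{proof}
By Jensen's inequality for the probability measure $\psi_r^2(z)\,dr\,dz/w(s)$ on $(s,t)\times\R$, and by stationarity,
\[
\ex{(A_s/w(s))^{-2}}\le\sup_{0<r\le t}\ex{U(r,0)^{-4}}.
\]
In view of \eqref{negU}, it is enough to show that the supremum is attained at $r=t$.

Iterating \eqref{mild} gives the chaos expansion $U(r,0)=1+\sum_{n\ge1}I_n(r)$, where $I_n(r)$ is the $n$-fold iterated Wiener integral of a product of $n$ kernels $k$. Under the change of variables $(s,y)\mapsto(cs,\sqrt c\,y)$, each kernel is multiplied by $c^{-1/2}$ and the measure $W$ is multiplied, in law, by $c^{3/4}$. Hence $U(r,0)$ has the same law as $1+\sum_{n\ge1}\alpha^nI_n(t)$, with $\alpha=(r/t)^{1/4}\le1$.

Let $W'$ be an independent copy of $W$, and let $\widetilde U$ be the solution driven by the white noise $\alpha W+\sqrt{1-\alpha^2}\,W'$. Conditioning each iterated integral on $W$, we find
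\[
1+\sum_{n\ge1}\alpha^nI_n(t)=\E\big[\widetilde U(t,0)\mid W\big].
\]
The conditional Jensen inequality now gives $\E[U(r,0)^{-4}]\le\E[U(t,0)^{-4}]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Propositions \ref{reduction} and \ref{neg2} give a continuous density and the bound $C\sqrt{w(0)}/R$. By Lemma \ref{kernel}(b), this is at most $C\sqrt{\log(1+R)/R}$.
\end{proof}

\appendix
\section{}

\begin{lemma}\label{kernel}
For every $R>0$ the following hold.
\begin{itemize}
\item[(a)] In both cases, $Rb(s)/\sqrt2\le a(s)\le2Rb(s)$ for $0<s<t$.
\item[(b)] In Case 1, $w(0)\le C\min(R,R^2)$. In Case 2, $w(0)\le CR\log(1+R)$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\psi_s(y)=\int_{-R}^Rp_\nu(y-cx)\,dx$, where $(c,\nu)=(1,t-s)$ in Case 1 and $(c,\nu)=(s/t,\,s(t-s)/t)$ in Case 2. This function has integral $2R$ and is largest at $y=0$.

(a) The upper bound follows from $\int_\R\psi_s(y)dy=2R$. For the lower bound, the semigroup property and the inequality $p_{2\nu}\ge p_\nu/\sqrt2$ give
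\[
a(s)=\int_{-2R}^{2R}(2R-|x|)\,p_{2\nu}(cx)\,dx\ge\frac R{\sqrt2}\int_{-R}^Rp_\nu(cx)\,dx=\frac{Rb(s)}{\sqrt2}.
\]

(b) By (a), $w(0)\le2R\int_0^tb(s)ds$, and clearly $b(s)\le\min(1/c,\,R/\sqrt\nu)$. In Case 1 this yields $\int_0^tb(s)ds\le\min(t,2R\sqrt t)$. In Case 2, the bound $R/\sqrt\nu$ yields $\int_0^tb(s)ds\le\pi R\sqrt t$, which suffices for $R\le2$. For $R>2$,
\[
\int_0^tb(s)\,ds\le\int_0^{t/R^2}R\sqrt{\frac2s}\,ds+\int_{t/R^2}^t\frac ts\,ds=2\sqrt{2t}+2t\log R.\qedhere
\]
\end{proof}

\end{document}
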